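\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the lower bound for tangencies\\ between two families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Keszegh and P\'alv\"olgyi
that two families of $n$ pairwise disjoint curves can have $\Omega(n^{4/3})$
tangencies, even if they are doubly-grounded. All curves are given by formulas:
one family consists of arcs of hyperbolas, the other of images of segments under
piecewise linear shears of the plane.
\end{abstract}

\section{Introduction}

We consider red and blue curves in the plane such that curves of the same color
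are disjoint, and ask how many red--blue pairs can touch. Pach, Suk, and
Treml~\cite{PST}, who credit the question to Ben-Dan and Pinchasi, found $n$ such
curves with $\Omega(n\log n)$ tangencies. From above, an observation of Ben-Dan
and Pinchasi together with a theorem of Janzer, Janzer, Methuku, and
Tardos~\cite{JJMT} gives $O(n^{3/2})$. For related problems, see Ackerman and
Keszegh~\cite{AK}.

The best known lower bound is the main result of Keszegh and
P\'alv\"olgyi~\cite{KP}. It holds even for \emph{doubly-grounded} families, in
which the curves are confined to a vertical strip, with each red curve reaching
its left side and each blue curve reaching its right side.

\begin{thm}[Keszegh and P\'alv\"olgyi~\cite{KP}]\label{thm:main}
There is a doubly-grounded family of $n$ red and blue curves, with curves of the
same color pairwise disjoint, that has $\Omega(n^{4/3})$ tangencies.
\end{thm}

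They also showed that a conjecture of Pach and Tardos on $0$-$1$ matrices would
make this bound tight for doubly-grounded families, and that the maximum is only
$\Theta(n\log n)$ if all curves are $x$-monotone.

The proof of Theorem~\ref{thm:main} in~\cite{KP}, the only earlier one we know of,
turns points into blue curves and lines into red curves. The red curves are traced
one at a time, in the order of the slopes. When a new curve runs into an old one,
it follows the old curve to its right end and comes back along the other side,
always staying below its own line. These detours are nested, and they interact with
further detours that create the tangencies, where the construction splits into
cases.

Our proof traces no curves. We create all tangencies first, between straight
segments and hyperbolas, and then remove all red--red crossings with a composition
of shears (Lemma~\ref{lem:shear}). Since shears are homeomorphisms, the resulting
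curves are automatically simple, and their disjointness follows by cancelling
common factors. The nested detours never have to be examined, there are no cases,
and the curves lie in a vertical strip from the start.

The use of incidences, the ordering by slope, the passage around right ends, and
the idea of keeping each red curve below its line all come from~\cite{KP}. Our
points and lines are a perturbation of the grid of Elekes~\cite{El}. Perturbing
incidences into tangencies is a well-known trick (see~\cite{AK,KP}), and each shear
performs what topologists call a finger move. What is new here is the
formula~\eqref{eq:gamma} and the short verification that it allows.

\subsection{Technical definitions}

We use the conventions of~\cite{KP}. A \emph{curve} is a Jordan arc. Two curves
\emph{touch}, or form a \emph{tangency}, if they have exactly one common point,
this point is interior to both, and they do not cross there. In a family, any two
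curves must have finitely many common points and no three may share a point. For
us the last condition is automatic, as two of any three curves have the same
color. We write $[k]=\{1,\dots,k\}$.

\section{Making segments disjoint}

\begin{lem}\label{lem:shear}
Let $\ell_1,\dots,\ell_m$ be distinct non-vertical lines, let $w>0$, and let $s_j$
be the part of $\ell_j$ with $0\le x\le w$. Let $F$ be a finite set of points, none
of which lies on two of the lines. Then there are pairwise disjoint polygonal
curves $\gamma_1,\dots,\gamma_m$ in the halfplane $x\ge0$ such that each $\gamma_j$
has no point above $\ell_j$ and coincides with $s_j$ in a neighborhood of every
point of $F\cap s_j$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
  \draw[gray] (0,-1.3)--(0,1.3);
  \draw[thick,red] (0,0)--(4,0);
  \draw[thick,red] (0,-1)--(4,1);
  \node[above] at (0.6,0) {$s_1$};
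  \node[above] at (3.2,0.65) {$s_2$};
  \draw[->] (4.7,0)--(5.7,0);
  \begin{scope}[xshift=6.4cm]
    \draw[gray] (0,-1.3)--(0,1.3);
    \draw[dashed] (1.5,-0.25)--(2.5,0.25);
    \draw[thick,red] (0,0)--(4,0);
    \draw[thick,red] (0,-1)--(1.5,-0.25)--(6.5,0)--(2.5,0.25)--(4,1);
    \node[above] at (0.9,0) {$\gamma_1=s_1$};
    \node[below] at (4.2,-0.2) {$\gamma_2=\varphi_1(s_2)$};
  \end{scope}
\end{tikzpicture}
\caption{The shear $\varphi_1$ slides a thin band around $\ell_1$ to the right
(not to scale). This carries $s_2$ around the end of $s_1$. As $\ell_2$ has the
larger slope, no point ends up above $\ell_2$.}
\label{fig:shear}
\end{figure}

\begin{proof}
Write $\ell_i$ as the zero set of $h_i(x,y)=y-c_ix-d_i$, numbering the lines so
that $c_1\le\dots\le c_m$. Choose $\delta>0$ such that $|h_i(z)|>\delta$ for all
$i$ and all $z\in F\setminus\ell_i$. Put $f(t)=2w\max\{0,1-|t|/\delta\}$ and define
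the \emph{shear}
\[
  \varphi_i(z)=z+f(h_i(z))\cdot(1,c_i);
\]
see Figure~\ref{fig:shear}. It preserves $h_i$, so it is a piecewise linear
homeomorphism of the plane, with inverse $z\mapsto z-f(h_i(z))\cdot(1,c_i)$. Our
curves are $\gamma_1=s_1$ and
\begin{equation}\label{eq:gamma}
  \gamma_j=\varphi_1\circ\varphi_2\circ\dots\circ\varphi_{j-1}(s_j).
\end{equation}
They are simple and polygonal, and they lie in $x\ge0$ because no shear decreases
the $x$-coordinate. For $i<j$ we have
\[
  h_j(\varphi_i(z))=h_j(z)+(c_i-c_j)f(h_i(z))\le h_j(z),
\]
so $\gamma_j$ has no point above $\ell_j$. A point of $F\cap s_j$ lies on no other
line, so $\varphi_1,\dots,\varphi_{j-1}$ are all the identity in some neighborhood
of it, and there $\gamma_j$ coincides with $s_j$.

Finally, let $i<j$. After cancelling the bijection
$\varphi_1\circ\dots\circ\varphi_{i-1}$, the curves $\gamma_i$ and $\gamma_j$
become $s_i$ and $\varphi_i(X)$, where $X$ is a set in the halfplane $x\ge0$. If
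$z\in X$ and $\varphi_i(z)\in\ell_i$, then $h_i(z)=0$, so the $x$-coordinate of
$\varphi_i(z)$ is at least $f(0)=2w>w$. Hence $\varphi_i(X)$ misses $s_i$, and
$\gamma_i\cap\gamma_j=\emptyset$.
\end{proof}

\section{Lower bound for doubly-grounded families}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge3$, let $k=\lfloor(n/3)^{1/3}\rfloor$ and $\eps=1/(2k)$. For $p\in[k]$ and
$q\in[k^2]$, take the arc of a hyperbola
\[
  \beta_{p,q}=\{(p+u,\,q+v):\ uv=\eps^2,\ 0<v\le1\}.
\]
These $k^3$ arcs are pairwise disjoint, since the $y$-coordinate of a point on one
of them determines $q$ and $v$, hence $u$, and then the $x$-coordinate determines
$p$. For $a\in[k]$ and $b\in[2k^2]$, let the line $\ell_{a,b}$ be the zero set of
$h_{a,b}(x,y)=y+ax-b-2\eps\sqrt a$. On $\beta_{p,q}$ we have
\begin{equation}\label{eq:square}
  h_{a,b}(p+u,\,q+v)=(ap+q-b)+\bigl(\sqrt v-\sqrt{au}\,\bigr)^2 .
\end{equation}

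For each of the $k^4$ triples $(p,q,a)$, put $b=ap+q\in[2k^2]$.
By~\eqref{eq:square}, the arc $\beta_{p,q}$ lies strictly above $\ell_{a,b}$ except
at the point with $v=au$, where it touches the line. This \emph{contact point} has
$u=\eps/\sqrt a\le\frac12$ and $v=\eps\sqrt a\le\frac12$. It lies on no other line
$\ell_{a',b'}$: such a line would need $a'\ne a$, but then the last term
of~\eqref{eq:square} for that line is
$u(\sqrt a-\sqrt{a'})^2\in(0,\frac12)$, which is not an integer. Also, the lines
meet the $y$-axis at distinct points, as their intercepts are $b+\sqrt a/k$ with
$0<\sqrt a/k\le1$.

Apply Lemma~\ref{lem:shear} to the $2k^3$ lines, with $w=k+1$ and with $F$
consisting of these points of the $y$-axis and the contact points. Color the
resulting curves $\gamma_{a,b}$ red. Choose $W>w$ so that they all lie to the left
of the line $x=W$, cut off the arcs $\beta_{p,q}$ at this line, and color them
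blue. The family is doubly-grounded in the strip $0\le x\le W$, and curves of the
same color are disjoint. A polygonal curve meets a hyperbola in finitely many
points, so our conventions are satisfied.

Let $b=ap+q$. As $\gamma_{a,b}$ has no point above $\ell_{a,b}$, it can meet
$\beta_{p,q}$ only at the contact point. Near that point $\gamma_{a,b}$ coincides
with $\ell_{a,b}$, so the two curves touch. Thus $3k^3\le n$ curves have at least
$k^4=\Omega(n^{4/3})$ tangencies. To get exactly $n$ curves (or $n$ of each color),
add short disjoint segments attached to the appropriate sides of the strip, above
all other curves.
\end{proof}

Keszegh and P\'alv\"olgyi note that their family can be made to contain a curve of
each color touching all curves of the other color, and the same is true of ours.
Since the shears never move a point to the left, each curve meets the boundary of
the strip only at one of its endpoints, which lies on no other curve. Prolong each
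curve there by a short segment that turns back into the strip. Every curve then
touches its side of the strip in the strict sense of our definitions. We may
therefore add a long piece of the left side as a blue curve, and a long piece of
the right side as a red curve.

\end{document}
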